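\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mtp}{{\rm MTP}_{2}}
\newcommand{\eps}{\varepsilon}

\title[Positive dependence and Gaussianity]{Positive dependence and the distance to Gaussianity in elliptical distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossell and Zwiernik showed that a smooth elliptical density generator which allows total positivity ($\mtp$) in all dimensions is Gaussian. We prove an optimal finite-dimensional form of this theorem, with no regularity assumption and under the weaker hypothesis that the distribution is conditionally increasing (CI). We first characterize all CI and all $\mtp$ elliptical distributions. We then show that in dimension $d$ their largest total variation distance to the Gaussian family has exact order $d^{-3/4}$ and $d^{-1}$, respectively. In relative entropy we find the sharp constants for both classes, and in total variation for the $\mtp$ class. The bounds are optimal for each scale matrix separately. No such bound holds if CI is relaxed to association.
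\end{abstract}

\maketitle

\section{Introduction}

Elliptical distributions are a common substitute for the Gaussian when tails matter, and total positivity is a common way to express that variables move together (Karlin and Rinott, 1980). Rossell and Zwiernik (2021) found that in high dimension the two assumptions leave little room for anything but the Gaussian. In this paper we determine how much room they leave, and how far the positivity assumption can be weakened. We begin with the definitions.

\begin{defn}
Let $d\ge2$, $\mu\in\R^d$, and let $\Sigma$ be positive definite. We call $X$ elliptical, and write $X\sim E(\mu,\Sigma)$, if it is distributed as $\mu+\xi\Sigma^{1/2}U$, where $U$ is uniform on the unit sphere and $\xi\ge0$ is independent of $U$ and not almost surely zero.
\end{defn}

Neither moments nor a density are assumed. Put $V=\{1,\dots,d\}$ and $K=\Sigma^{-1}$. We write $\rho_{ij}=-K_{ij}/\sqrt{K_{ii}K_{jj}}$ for the \emph{partial} correlations and $\rho_*=\min_{i\ne j}\rho_{ij}$. If $K$ has unit diagonal then $0<\mathbf 1^TK\mathbf 1\le d-d(d-1)\rho_*$, so always
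\begin{equation}\label{eq:rho}
\rho_*<1/(d-1).
\end{equation}
Equal partial correlations realize every value in $[0,1/(d-1))$.

\begin{defn}
A random vector $W$ is $\mtp$ if it has a Lebesgue density $p$ with $p(x)p(x')\le p(x\wedge x')p(x\vee x')$ for all $x,x'$. It is conditionally increasing (CI) if, for all $i\in V$, $A\subseteq V\setminus\{i\}$ and bounded increasing $h$, some version of $x\mapsto\E(h(W_i)\mid W_A=x)$ is increasing on a Borel set of full probability.
\end{defn}

Here ``increasing'' is meant weakly and coordinatewise. Every $\mtp$ vector is CI, and for Gaussian vectors both properties are equivalent to $\rho_*\ge0$ (M\"uller and Scarsini, 2001).

Totally positive bivariate elliptical densities were described by Sampson (1983) and by Abdous, Genest and R\'emillard (2005). Rossell and Zwiernik (2021) extended the description to twice differentiable densities in any dimension. They deduced that the logarithm $\psi$ of the generator of such an $\mtp$ density satisfies
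\[
-\frac1d<\frac{t\psi''(t)}{\psi'(t)}<\frac1{d-2},
\]
so that only Gaussian generators are admissible for all $d$. Less is known about the CI property. The same authors showed that it fails for $t$-distributions, and that together with $\rho_*=0$ it forces Gaussianity. This refuted a criterion stated by R\"uschendorf and Witting (2017). To our knowledge no correct criterion has been given, even for $d=2$; for instance, Ansari and Rockel (2024) obtain CI for elliptical copulas through total positivity.

Our first contribution is such a criterion. Theorem~\ref{th:CI} says that $X$ is CI exactly when the conditional quantiles of the underlying spherical law are Lipschitz with constant $\rho_*/\sqrt{1-\rho_*^2}$. The existence of a positive continuous generator is part of the conclusion. With its help, Theorem~\ref{th:mtp} removes the smoothness assumption from the $\mtp$ characterization.

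Our main contribution concerns the distances
\[
\Delta(X)=\inf_{G}\TV(X,G),\qquad D(X)=\inf_G\KL(X\,\|\,G),
\]
where $G$ runs over all Gaussian vectors in $\R^d$ and $\TV$ is the largest difference between probabilities of the same event. Theorem~\ref{th:main} gives their largest values for each $\Sigma$. Maximizing also over $\Sigma$, one gets the following as $d\to\infty$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cc}
 & $\sup\Delta(X)$ & $\sup D(X)$\\ \hline
$\mtp$ elliptical & $\sim (2\pi e)^{-1/2}\,d^{-1}$ & $\sim\frac14\,d^{-2}$\\
CI elliptical & $\asymp d^{-3/4}$ & $\sim\frac{2}{9\pi}\big(\sqrt\pi-\Gamma(\frac54)^2\big)\,d^{-3/2}$
\end{tabular}
\end{center}
These statements concern the joint law of all $d$ coordinates, and the generator may change with $d$. Proposition~\ref{prop:CIS} shows that the phenomenon disappears at the next weaker notion in the usual hierarchy of positive dependence.

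Section~\ref{sec:prelim} sets up the conditional distributions. Section~\ref{sec:char} contains the two characterizations and Section~\ref{sec:dist} the distance bounds. Examples follow in Section~\ref{sec:ex}. Throughout, $Z$ is a standard normal variable with distribution function $\Phi$, the vector $x_{(i)}$ is $x$ with its $i$th entry deleted, and $c,C$ are positive absolute constants that may change from line to line.

\section{Elliptical distributions}\label{sec:prelim}

\subsection{Generators}
We say that $X$ has generator $\varphi$ if it has the density $|\Sigma|^{-1/2}\varphi((x-\mu)^TK(x-\mu))$. The generator is \emph{regular} if it is continuous and strictly positive on $(0,\infty)$, and then we write $\psi=\log\varphi$. Multiplying $\Sigma$ by a scalar, with $X$ fixed, rescales the argument of $\psi$ and adds a constant to it.

For an arbitrary elliptical $X$ define a measure $\gamma$ on $(0,\infty)$ by
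\[
\PP(\xi^2\in ds)=\frac{\pi^{d/2}}{\Gamma(d/2)}\,s^{d/2-1}\gamma(ds).
\]
It is finite on $[b,\infty)$ for each $b>0$. The vector $X$ has generator $\varphi$ if and only if $\PP(\xi=0)=0$ and $\gamma(ds)=\varphi(s)ds$.

\subsection{Conditional distributions}
Let $S=\xi U$ and $R=\operatorname{ess\,sup}\xi$. Given $\xi^2=s>0$, the vector $S_{(1)}$ has density $\Gamma(d/2)\pi^{-d/2}s^{1-d/2}(s-|x|^2)^{-1/2}$ on $\{|x|^2<s\}$. Hence on $\{\xi>0\}$ it has density $m(|x|)$, where
\[
m(r)=\int_{(r^2,\infty)}\frac{\gamma(ds)}{\sqrt{s-r^2}}.
\]
We have $0<m(r)<\infty$ for almost all $r\in(0,R)$. For such $r$, the law of $S_1$ given $S_{(1)}=x$ with $|x|=r$ is the symmetric law $\nu_r$ determined by
\begin{equation}\label{eq:nu}
m(r)\int\chi(|y|)\,\nu_r(dy)=\int_{(r^2,\infty)}\frac{\chi(\sqrt{s-r^2})}{\sqrt{s-r^2}}\,\gamma(ds),\qquad\chi\ge0.
\end{equation}
Let $F_r$ and $Q_r$ be its distribution and quantile functions. If $X$ has a regular generator then $\nu_r$ has density $\varphi(r^2+y^2)/m(r)$ for every $r>0$, and we put
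\[
\Lambda(\varphi)=\sup_{0<u<1}\ \sup_{0<r<r'}\frac{|Q_{r'}(u)-Q_r(u)|}{r'-r}\in[0,\infty].
\]
This number depends on $\varphi$ alone, and not on $d$ or $\Sigma$.

Both positivity notions are invariant under translations and positive rescalings of coordinates. In Section~\ref{sec:char} we therefore take $\mu=0$ and $K_{ii}=1$. Completing the square gives
\[
x^TKx=\big(x_i-l_i(x_{(i)})\big)^2+r_i(x_{(i)})^2,\qquad l_i(x_{(i)})=\sum_{j\ne i}\rho_{ij}x_j,
\]
where $r_i$ is a Euclidean norm on $\R^{d-1}$ with $r_i(e_j)=(1-\rho_{ij}^2)^{1/2}$. Thus, for almost every $x$ with $0<r_i(x)<R$, the law of $X_i$ given $X_{(i)}=x$ has quantile function
\begin{equation}\label{eq:cond}
u\longmapsto l_i(x)+Q_{r_i(x)}(u).
\end{equation}
If $\PP(\xi=0)>0$, then $0$ is an atom of $X_{(i)}$, and given $X_{(i)}=0$ we have $X_i=0$.

\section{Positive dependence in elliptical distributions}\label{sec:char}

\subsection{Characterization of CI elliptical distributions}
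Put $L=\rho_*/\sqrt{1-\rho_*^2}$. We first translate the CI property into a Lipschitz condition, and then show that this condition makes the distribution regular.

\begin{lem}\label{lem:lip}
If $X$ is CI, then $\rho_*\ge0$, $R=\infty$ and $\PP(\xi=0)=0$. Moreover, for $r,r'$ in a set $\mathcal R\subseteq(0,\infty)$ of full Lebesgue measure,
\begin{equation}\label{eq:lipQ}
|Q_{r'}(u)-Q_r(u)|\le L|r'-r|\qquad(0<u<1),
\end{equation}
or equivalently
\begin{equation}\label{eq:lipF}
F_r(y-L|r'-r|)\le F_{r'}(y)\le F_r(y+L|r'-r|)\qquad(y\in\R).
\end{equation}
\end{lem}

\begin{proof}
Choose $i,j$ with $\rho_{ij}=\rho_*$. Applying the definition to indicators of rational half-lines, we find a Borel set $B$ with $\PP(X_{(i)}\in B)=1$ on which the conditional laws just described are stochastically increasing. Let $\mathcal R$ be the set of $r\in(0,R)$ such that $rv\in B$ for almost all $v$ in the unit sphere of $r_i$. It has full measure in $(0,R)$.

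Let $r<r'$ be in $\mathcal R$. For almost all unit vectors $v\ge0$, (\ref{eq:cond}) gives $Q_r\le Q_{r'}+(r'-r)l_i(v)$. Since $\nu_r$ and $\nu_{r'}$ are symmetric, also $Q_r\ge Q_{r'}-(r'-r)l_i(v)$. Letting $v\to e_j/r_i(e_j)$ proves (\ref{eq:lipQ}), and in particular $L\ge0$.

If $R<\infty$ then $Q_r(1-)=\sqrt{R^2-r^2}$, which is not Lipschitz near $R$. So $R=\infty$ and each $\nu_r$ has unbounded support. Finally, if $\PP(\xi=0)>0$ then $0\in B$. Comparing $0$ with $rv\ge0$ gives $Q_r\ge-l_i(rv)$, which is impossible.
\end{proof}

\begin{lem}\label{lem:reg}
If $X$ is CI, then it has a regular generator, $m$ is locally Lipschitz on $(0,\infty)$, and (\ref{eq:lipQ}) and (\ref{eq:lipF}) hold for all $r,r'>0$.
\end{lem}

\begin{proof}
Fix $A>0$ and $r_1\in\mathcal R\cap(0,A)$, and choose $M$ with $p:=\nu_{r_1}([1+LA,M])>0$. By (\ref{eq:lipQ}), $\nu_r([1,M+LA])\ge p$ for all $r\in\mathcal R\cap(0,A)$. Let $\chi\ge0$ be smooth, compactly supported in $(0,\infty)$ and equal to $1$ on $[1,M+LA]$. On $\mathcal R\cap(0,A)$ the function
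\[
r\mapsto\int\chi(|y|)\,\nu_r(dy)=\int_0^1\chi(|Q_r(u)|)\,du
\]
is Lipschitz and at least $p$. The right side of (\ref{eq:nu}) is smooth in $r\in[0,A]$. Hence $m$ is Lipschitz on $\mathcal R\cap(0,A)$. As $A$ is arbitrary, $m(\sqrt t)$ agrees almost everywhere with a locally Lipschitz function $\tilde m(t)$ on $(0,\infty)$.

We recover $\gamma$ by Abel inversion. For $0<t<b$, Fubini's theorem gives
\[
\int_0^{b-t}\frac{\tilde m(t+v)}{\sqrt v}\,dv=\pi\gamma((t,b])+2\int_{(b,\infty)}\arcsin\sqrt{\frac{b-t}{s-t}}\;\gamma(ds).
\]
The last term is $C^1$ in $t\in(0,b)$. The left side has derivative
\[
-\frac{\tilde m(b)}{\sqrt{b-t}}+\int_t^b\frac{\tilde m'(s)}{\sqrt{s-t}}\,ds,
\]
which is continuous because $\tilde m'$ is locally bounded. So $\gamma$ has a continuous density $\varphi$. Then $m(r)$ and $F_r(y)$ are continuous for $r>0$, and (\ref{eq:lipF}) extends to all $r,r'>0$.

It remains to prove $\varphi>0$. If $\varphi$ vanished on an interval then, as $R=\infty$, it would vanish on some $(a,b)$ with $b\in\operatorname{supp}\gamma$. For $a<r^2<b$ we would have $Q_r(\frac12+)=\sqrt{b-r^2}$, contrary to (\ref{eq:lipQ}). Now suppose $\varphi(s)=0$ for some $s>0$, and let $y(r)=\sqrt{s-r^2}$ for $0<r<\sqrt s$. Since $F_r'(y(r))=0$, (\ref{eq:lipF}) gives
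\[
F_{r'}(y(r'))=F_r(y(r))+o(|r'-r|)\qquad\text{as }r'\to r.
\]
So $F_r(y(r))$ is constant in $r$, and letting $r\uparrow\sqrt s$ shows that it equals $\frac12$. Then $\varphi$ vanishes on $(0,s)$, which we have excluded.
\end{proof}

For the converse we pass from full conditionals to arbitrary conditioning sets by a monotone Gibbs sampler, an idea that goes back to Holley (1974).

\begin{thm}\label{th:CI}
A vector $X\sim E(\mu,\Sigma)$ is CI if and only if it has a regular generator $\varphi$ and
\[
\Lambda(\varphi)\le\frac{\rho_*}{\sqrt{1-\rho_*^2}}.
\]
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{lem:reg}. For sufficiency define $Q_0$ by continuity. Raising $x_j$ by $\delta$ raises $l_i(x)$ by $\rho_{ij}\delta$ and changes $Q_{r_i(x)}(u)$ by at most $L(1-\rho_{ij}^2)^{1/2}\delta\le\rho_{ij}\delta$. So (\ref{eq:cond}) is increasing in $x$. Therefore the operator $\Pi_ig=\E(g(X)\mid X_{(i)})$, computed by integrating over $u$ in (\ref{eq:cond}), maps bounded increasing Borel functions to such functions.

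Fix $i\notin A$, and let $\Pi$ be the average of the $\Pi_j$ with $j\notin A$. These are orthogonal projections in $L^2$ of the law of $X$. By the spectral theorem, $\Pi^k$ converges strongly to the projection onto the functions fixed by $\Pi$, that is, fixed by each of these $\Pi_j$. The law of $X$ is equivalent to a product measure, so these are the functions of $x_A$.

Thus, for bounded increasing $h$, the variable $\E(h(X_i)\mid X_A)$ is an $L^2$ limit of uniformly bounded increasing functions. The upper limit along an almost everywhere convergent subsequence is a version that is increasing on $\R^d$. Integrating out the coordinates outside $A$ against a fixed Gaussian density gives an increasing version that depends on $x_A$ only.
\end{proof}

Combining the theorem with (\ref{eq:rho}) gives the admissible generators in each dimension.

\begin{cor}
A regular generator in dimension $d$ yields a CI distribution for some $\Sigma$ if and only if $\Lambda(\varphi)<1/\sqrt{d(d-2)}$. For $d=2$ the condition is $\Lambda(\varphi)<\infty$.
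\end{cor}

\subsection{Characterization of $\mtp$ elliptical distributions}
For smooth generators the next theorem restates the criterion of Rossell and Zwiernik (2021), and the computation of mixed derivatives below is theirs.

\begin{thm}\label{th:mtp}
A vector $X\sim E(\mu,\Sigma)$ is $\mtp$ if and only if $\rho_*\ge0$, it has a regular generator, and on $(0,\infty)$
\begin{equation}\label{eq:conv}
s\mapsto\psi(s^{1-\rho_*})\ \text{is convex},\qquad s\mapsto\psi(s^{1+\rho_*})\ \text{is concave}.
\end{equation}
In that case $\psi$ is $C^1$, $w=-\psi'$ is positive, and
\begin{equation}\label{eq:w}
(t'/t)^{-\rho_*/(1+\rho_*)}\le\frac{w(t')}{w(t)}\le(t'/t)^{\rho_*/(1-\rho_*)}\qquad(0<t\le t').
\end{equation}
\end{thm}

\begin{proof}
Since $\mtp$ implies CI, we may assume that $\rho_*\ge0$ and that the generator is regular. If $X$ is $\mtp$, the function $\psi(x^TKx)$ satisfies the supermodular inequality for almost all pairs $x,x'$. By continuity it does so whenever the four points involved are nonzero.

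This property and (\ref{eq:conv}) are both preserved by the maps $\psi\mapsto\psi(\lambda\,\cdot)$, by averaging and by pointwise limits. Averaging over $\lambda$ against smooth densities concentrating at $1$, we may prove their equivalence for smooth $\psi$. By Jensen's inequality $e^\psi$ stays integrable at infinity. With $t=x^TKx>0$,
\[
\partial_i\partial_j\,\psi(x^TKx)=2\big(\rho_{ij}w(t)-\theta\,tw'(t)\big),\qquad\theta=2(Kx)_i(Kx)_j/t.
\]
For the inner product defined by $K$, the vectors $e_i,e_j$ have unit length and inner product $-\rho_{ij}$. So for fixed $t$ the extreme values of $\theta$ are $-\rho_{ij}\pm1$. Hence all mixed derivatives are nonnegative off the origin if and only if
\[
|tw'|\le\rho_{ij}(w+tw')\qquad\text{for all }i\ne j.
\]
The inequality with $\rho_*$ is equivalent to (\ref{eq:conv}), by differentiation. It implies the others because it forces $w+tw'\ge0$; if $\rho_*=0$ then $w$ is constant, and positive by integrability. This proves that (\ref{eq:conv}) is necessary.

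Conversely, under (\ref{eq:conv}) the limit $\psi(0+)$ exists and is finite, so $\psi(x^TKx)$ is continuous on $\R^d$. Its mixed second difference over a coordinate rectangle avoiding the origin is nonnegative. The same holds for a rectangle containing the origin, by cutting out an arbitrarily small subrectangle. For a positive density this pairwise condition implies $\mtp$ (Karlin and Rinott, 1980).

Finally, let $\psi$ be any regular log-generator satisfying (\ref{eq:conv}). Its one-sided derivatives satisfy both $\psi'_-\le\psi'_+$ and $\psi'_-\ge\psi'_+$, so $\psi$ is $C^1$. Then (\ref{eq:conv}) says that $t^{-\rho_*/(1-\rho_*)}w(t)$ decreases and $t^{\rho_*/(1+\rho_*)}w(t)$ increases. As $w$ is positive somewhere, it is positive everywhere, and (\ref{eq:w}) follows.
\end{proof}

\section{Distance to the Gaussian family}\label{sec:dist}

We now come to the main result. The suprema below are over all $X\sim E(\mu,\Sigma)$ with the indicated property, for a given $\Sigma$.

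\begin{thm}\label{th:main}
\textup{(i)} For every $d\ge2$ and every $\Sigma$ with $\rho_*\ge0$,
\[
c\rho_*\le\sup_{\mtp}\Delta(X)\le C\rho_*,\qquad c\rho_*d^{1/4}\le\sup_{\rm CI}\Delta(X)\le C\rho_*d^{1/4}.
\]
\textup{(ii)} As $d\to\infty$, uniformly over $\Sigma$ with $\rho_*>0$,
\[
\sup_{\mtp}\Delta(X)\sim\frac{\rho_*}{\sqrt{2\pi e}},\qquad\sup_{\mtp}D(X)\sim\frac{\rho_*^2}4,\qquad\sup_{\rm CI}D(X)\sim c_0\,\rho_*^2\sqrt d,
\]
where $c_0=\frac2{9\pi}\big(\sqrt\pi-\Gamma(\frac54)^2\big)\approx0.0673$.
\end{thm}

The table in the introduction follows by letting $\rho_*\uparrow1/(d-1)$. We treat both classes at once, with
\[
\beta=1\ \text{for }\mtp,\qquad\beta=\tfrac12\ \text{for CI},\qquad n=d/2.
\]
The proof shows that, on the scale at which $\xi^2$ fluctuates, the slope of $\psi$ is H\"older continuous of order $\beta$. This reduces the theorem to extremal problems for functions of one Gaussian variable.

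\subsection{A local inequality for the generator}

\begin{lem}\label{lem:local}
Let $X$ be $\mtp$ or CI with $\rho_*\le\frac14$, and put $\ell=\rho_*/(1-3\rho_*)$. For every $t>0$ there is a real number $a(t)$ such that, for $0\le u\le v\le3$,
\begin{equation}\label{eq:local}
\big|\psi(t+tv)-\psi(t+tu)+a(t)(v-u)\big|\le\ell\Big(2v^\beta+|a(t)|\int_u^vx^\beta dx\Big).
\end{equation}
\end{lem}

\begin{proof}
In the $\mtp$ case take $a(t)=tw(t)$. By (\ref{eq:w}) we have $|w(t+tx)/w(t)-1|\le\ell x$ for $x\ge0$, and we integrate.

In the CI case, suppose first that $m$ is differentiable at $r=\sqrt t$. Put $\lambda=-m'(r)/(rm(r))$ and $q(y)=\varphi(t+y^2)$. For $y>0$, differentiating
\[
m(r)\big(1-F_r(y)\big)=\frac12\int_{r^2+y^2}^\infty\frac{\varphi(s)}{\sqrt{s-r^2}}\,ds
\]
with respect to $r$ gives
\[
-m(r)\,\partial_rF_r(y)=\frac ry\big(J(y)-q(y)\big),\qquad J(y)=y\int_y^\infty(\lambda+x^{-2})\,q(x)\,dx.
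\]
By (\ref{eq:lipF}) the left side is at most $Lq(y)$ in absolute value. So $J=(1+\theta)q$ with $|\theta(y)|\le Ly/r$. Since $L/(1-\sqrt3L)\le\ell$, both $|\theta/(1+\theta)|$ and $|\log(1+\theta)|$ are at most $\ell y/r$ for $y\le\sqrt3\,r$. Also $J'=J/y-(\lambda y+1/y)q$, that is,
\[
(\log J)'=-\lambda y+\frac{\theta}{1+\theta}\Big(\lambda y+\frac1y\Big).
\]
Integrate from $r\sqrt u$ to $r\sqrt v$ and use $\log q=\log J-\log(1+\theta)$. With $a(t)=\lambda t/2$, the left side of (\ref{eq:local}) is at most
\[
\ell(\sqrt u+\sqrt v)+\ell(\sqrt v-\sqrt u)+\tfrac23\ell\,|a(t)|\,(v^{3/2}-u^{3/2}),
\]
as required. The case $u=0$ follows by continuity.

By Lemma~\ref{lem:reg} this covers almost all $t$. Taking $(u,v)=(0,1)$ shows that these $a(t)$ are locally bounded, so the remaining $t$ are reached by a limit along a subsequence.
\end{proof}

\subsection{Perturbations of the Gaussian}
Let $T$ have the Gamma distribution with shape $n$ and scale $1$, and let $\zeta=(T-n)/\sqrt n$. Under $N(\mu,\Sigma/2)$ the quadratic form $(x-\mu)^TK(x-\mu)$ is distributed as $T$. We consider generators of the form
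\begin{equation}\label{eq:pert}
\psi(t)=\text{const}-t+\kappa\,h(z),\qquad z=(t-n)/\sqrt n,
\end{equation}
where $\kappa>0$ and
\begin{equation}\label{eq:mom}
\E\Big[\big(1+|\zeta|^3+|h(\zeta)|^3\big)\big(1+e^{\kappa h(\zeta)}\big)\Big]\le M.
\end{equation}
For $p=1,2$ define
\[
N_p(h,W)=\min_{b\in\R}\E\big|h(W)-\E h(W)-bW\big|^p.
\]
Since $\E|\zeta|\ge c$, under (\ref{eq:mom}) the minimizing $b$ for $W=\zeta$ is bounded in terms of $M$. Suppose that $n\to\infty$ and $h\to h_\infty$ locally uniformly, with $h_\infty$ continuous and $M$ fixed. Then the central limit theorem and uniform integrability give
\begin{equation}\label{eq:Nconv}
N_p(h,\zeta)\to N_p(h_\infty,Z),\qquad p=1,2.
\end{equation}

\begin{lem}\label{lem:exp}
Assume (\ref{eq:pert}) and (\ref{eq:mom}). For $\kappa\le\kappa_0(M)$,
\[
D(X)=\tfrac12\kappa^2N_2(h,\zeta)+O(\kappa^3),\qquad\Delta(X)=\tfrac12\kappa N_1(h,\zeta)+O(\kappa^2),
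\]
with constants that depend only on $M$.
\end{lem}

\begin{proof}
Both distances are affine invariant, so take $\mu=0$ and $\Sigma=2I$. Let $P$ be the law of $X$ and $P_0=N(0,I)$, and write $\E$ for expectation under $P_0$. By Taylor's formula and (\ref{eq:mom}),
\[
\frac{dP}{dP_0}=\frac{e^{\kappa h}}{\E e^{\kappa h}}=1+\kappa(h-\E h)+\mathrm{Rem},\qquad\E\big[(1+|\zeta|+|h|)\,|\mathrm{Rem}|\big]=O(\kappa^2),
\]
and $\log\E e^{\kappa h}=\kappa\E h+\frac12\kappa^2\var(h)+O(\kappa^3)$. Hence $\KL(P\|P_0)=\frac12\kappa^2\var(h)+O(\kappa^3)$. The infimum in $D(X)$ is attained by matching the first two moments, that is, at $N(0,\sigma I)$ with
\[
\sigma=1+n^{-1/2}\big(\kappa\,\E(\zeta h)+O(\kappa^2)\big).
\]
So $D(X)=\KL(P\|P_0)-n(\sigma-1-\log\sigma)$. The first formula follows, because $N_2(h,\zeta)=\var(h)-(\E\zeta h)^2$.

As $\TV(P,P_0)=O(\kappa)$, only laws $P_1=N(\eta,I+B)$ with $\TV(P_1,P_0)=O(\kappa)$ matter for $\Delta(X)$. The half-space $\{\eta^Tx>|\eta|^2\}$ shows that $|\eta|=O(\kappa)$, and hence $\TV(P_1,N(\eta,I))=O(\kappa)$. This last distance is at least $\frac1{100}\min(1,\|B\|_F)$ by Theorem~1.1 of Devroye, Mehrabian and Reddad (2018); see also Barsov and Ul'yanov (1987). So $\|B\|_F=O(\kappa)$.

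For such parameters, uniformly in $d$,
\begin{equation}\label{eq:gauss}
\frac{dP_1}{dP_0}=1+\eta^Tx+\tfrac12(x^TBx-\operatorname{tr}B)+O(\kappa^2)\qquad\text{in }L^2(P_0).
\end{equation}
Indeed, in an eigenbasis of $B$ the ratio is $\prod_i(1+f_i(x_i))$. Each $f_i$ is centred and equals $\eta_ix_i+\frac12B_{ii}(x_i^2-1)$ up to $O(\eta_i^2+B_{ii}^2)$ in $L^2$. By orthogonality, the squared norm of $\prod_i(1+f_i)-1-\sum_if_i$ is $\prod_i(1+\|f_i\|^2)-1-\sum_i\|f_i\|^2=O(\kappa^4)$.

Thus $2\TV(P,P_1)$ equals, up to $O(\kappa^2)$, the $L^1(P_0)$ distance between $\kappa(h-\E h)$ and $\eta^Tx+\frac12(x^TBx-\operatorname{tr}B)$. Averaging over rotations does not increase this distance and turns the polynomial into a multiple of $\zeta$. Conversely, $\kappa b\zeta$ arises from $\eta=0$ and $B=\kappa bI/\sqrt n$. This proves the second formula.
\end{proof}

The next lemma shows that positive dependence puts us in this setting.

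\begin{lem}\label{lem:env}
There are absolute constants $\ell_0$ and $M$ with the following property. Suppose that $0<\ell\le\ell_0$ in Lemma~\ref{lem:local}, and put $\kappa=\ell n^{(1-\beta)/2}$. Then (\ref{eq:pert}) and (\ref{eq:mom}) hold after $\Sigma$ is multiplied by a suitable scalar. Moreover, every sequence of such distributions with $d\to\infty$ has a subsequence along which $h$ converges locally uniformly to a $C^1$ function $h_\infty$ with
\begin{equation}\label{eq:holder}
|h_\infty'(z)-h_\infty'(z')|\le|z-z'|^\beta.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:rho}) we have $n\ell\le4$. We decrease $\ell_0$ finitely many times without comment.

\emph{Step 1: comparing slopes.} Let $t'=t(1+u)$ with $0\le u\le\delta\le1$. Apply (\ref{eq:local}) at $t'$ with the pair $(0,\delta)$, and at $t$ with the pair $(u,u+\delta(1+u))$. Both concern the same increment of $\psi$. Subtracting them bounds $|a(t')-(t'/t)a(t)|$ by $C\ell\delta^\beta(\delta^{-1}+|a(t)|+|a(t')|)$. The larger of the last two terms can be absorbed, so
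\begin{equation}\label{eq:comp}
\Big|a(t')-\frac{t'}ta(t)\Big|\le C\ell\delta^\beta\Big(\frac1\delta+\min\big(|a(t)|,|a(t')|\big)\Big).
\end{equation}

\emph{Step 2: choosing the scale.} With $t'=2t$ and $\delta=1$ we get $|a(t)|\le\frac23|a(2t)|+C\ell$. Hence $a(t)<1\le n$ for some small $t$. We also get that $a(t)\ge\frac13$ implies $a(2t)\ge\frac32a(t)$. Since $\varphi$ is integrable at infinity and $2e^{-1/2}>1$, there is a $t$ with $\psi(t)-\psi(2t)\ge\frac12$, and there $a(t)\ge\frac13$ by (\ref{eq:local}). So $a$ also takes values above $n$.

By connectedness some $t_0>0$ lies in the closures of both $\{a<n\}$ and $\{a\ge n\}$. Rescale so that $t_0=n$; this preserves (\ref{eq:local}). Then (\ref{eq:comp}) with $\delta=1/n$ gives
\[
|a(n)-n|\le C\ell n^{1-\beta}.
\]
Define $\eps(t)=\psi(t)-\psi(n)+t-n$ and $h(z)=\eps(t)/\kappa$, and write $x=t/n$.

\emph{Step 3: the centre.} For $\frac12\le x\le2$ put $\delta=\max(1/n,\,x-1,\,1/x-1)$, so that $\delta\le\min(1,2(1+|z|)/\sqrt n)$. By (\ref{eq:comp}), $|a(t)-t|\le C\ell n\delta^\beta$. Then (\ref{eq:local}) at $\min(t,n)$ gives $|\eps(t)|\le C\ell n\delta^{1+\beta}$. Therefore
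\begin{equation}\label{eq:centre}
|a(t)-t|\le C\kappa\sqrt n\,(1+|z|),\qquad|h(z)|\le C(1+z^2),\qquad|\eps(t)|\le C.
\end{equation}
The moments of $\zeta$ are bounded uniformly in $n\ge1$, so this range contributes at most $C$ to (\ref{eq:mom}).

\emph{Step 4: the tails.} For $k\in\mathbb Z$ let $a_k=a(2^kn)$ and $b_k=|a_k-2^kn|$. By (\ref{eq:local}),
\begin{equation}\label{eq:block}
|\eps(t)-\eps(2^kn)|\le b_k+\ell(2+|a_k|)\qquad(2^k\le x\le2^{k+1}).
\end{equation}
For $k\ge0$, (\ref{eq:comp}) gives $|a_{k+1}/a_k-2|\le C\ell$. Hence $b_k\le C\ell n4^k$ and $a_k\ge\frac12n(\frac32)^k$. For $k<0$ it gives $b_k\le\frac23b_{k+1}+C\ell(1+2^kn)$, and hence $b_k\le C\ell(1+n(\frac23)^{|k|})$. Summing (\ref{eq:block}) we obtain
\begin{equation}\label{eq:tails}
|\eps(t)|\le C\ell nx^2\quad(x\ge1),\qquad|\eps(t)|\le C\ell\big(n+\log\tfrac1x\big)\quad(x\le1).
\end{equation}
For $k\ge0$, (\ref{eq:local}) also shows that $\psi$ drops by at least $a_k/2$ across the $k$th block, and that inside the block it exceeds its initial value by at most $2\ell$. So
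\begin{equation}\label{eq:far}
\psi(t)-\psi(n)\le1-cn\sqrt x\qquad(x\ge2).
\end{equation}

By Stirling's formula, the density of $T/n$ is at most $\sqrt n\,x^{-1}e^{-nI(x)}$, where $I(x)=x-1-\log x$. For $x\le\frac12$ we have $I(x)\ge c\log\frac1x$, so $(1+e^\eps)e^{-nI}\le Cx^{cn}$ by (\ref{eq:tails}). For $x\ge2$ we claim that $(1+e^\eps)e^{-nI}\le Ce^{-cn\sqrt x}$. Since $\eps-nI=\psi(t)-\psi(n)+n\log x$, this follows from (\ref{eq:far}) when $x$ exceeds a large absolute constant. Below that constant $\eps\le C$ by (\ref{eq:tails}), and the claim is clear.

In both tails $|z|+|h|\le Cn(x^2+|\log x|)$, because $\kappa\ge\ell$. So the tails contribute at most $Cn^{7/2}e^{-cn}\le C$ to (\ref{eq:mom}).

\emph{Step 5: the limit.} Let $n\to\infty$ and put $g(z)=\sqrt n\,(1-a(t)/t)/\kappa$. By (\ref{eq:centre}), on compact sets of $z$ the functions $g$ are uniformly bounded and $a(t)/n\to1$ uniformly. Dividing (\ref{eq:local}) by $\kappa$ gives, uniformly for $z\le z_1\le z_2$ in a compact set,
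\begin{equation}\label{eq:lim}
\big|h(z_2)-h(z_1)-g(z)(z_2-z_1)\big|\le\int_{z_1}^{z_2}(y-z)^\beta dy+o(1).
\end{equation}
Taking $z_1=z$ shows that the functions $h$ are asymptotically equicontinuous. As $h(0)=0$, a subsequence converges locally uniformly to a continuous $h_\infty$. For each $z$ let $g_\infty(z)$ be a limit point of $g(z)$ along it. Then (\ref{eq:lim}) holds for $h_\infty$ and $g_\infty$ with no error term. The case $z_1=z$, $z_2\downarrow z$ identifies $g_\infty$ as the right derivative of $h_\infty$. Letting $z_2\downarrow z_1$ then gives $|g_\infty(z_1)-g_\infty(z)|\le(z_1-z)^\beta$. So $h_\infty$ is $C^1$ and satisfies (\ref{eq:holder}).
\end{proof}

\subsection{Two extremal problems}
Put
\[
g_\beta(z)=2^{\beta-1}\sign(z)|z|^\beta,\qquad h_\beta(z)=\frac{2^{\beta-1}}{1+\beta}|z|^{1+\beta}.
\]
By concavity of $z^\beta$, the function $h_\beta$, with $h_\beta'=g_\beta$, satisfies (\ref{eq:holder}). It is even, so the minimum in $N_p(h_\beta,Z)$ is attained at $b=0$. We show that it is extremal. The first proof uses the Gaussian rearrangement of Ehrhard (1984). It also pairs points at which an antiderivative takes equal values, a device taken from Korneichuk (1991).

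\begin{lem}\label{lem:L2}
If $h$ satisfies (\ref{eq:holder}) then $N_2(h,Z)\le\var h_\beta(Z)$.
\end{lem}

\begin{proof}
Let $\omega$ be continuous and increasing, with $\omega(0)=0$ and at most linear growth. We first show that
\begin{equation}\label{eq:var}
|g(y)-g(x)|\le\omega(|y-x|)\ \text{ for all }x,y\quad\Longrightarrow\quad\var g(Z)\le\tfrac14\E\,\omega(2|Z|)^2.
\end{equation}
The Gaussian isoperimetric inequality (Borell, 1975) says that the $s$-neighbourhood of a set of Gaussian measure at least $\Phi(x)$ has measure at least $\Phi(x+s)$. Applied to sublevel sets of $g$, it shows that the increasing function $g^*$ with $g^*(Z)$ distributed as $g(Z)$ satisfies the same hypothesis. Adding a small multiple of the identity to $g^*$ and to $\omega$, and centring, we may assume that $g$ is strictly increasing and $\E g(Z)=0$.

The function $H(x)=\int_x^\infty g\Phi'$ is then strictly unimodal and vanishes at $\pm\infty$. For $0<\lambda<\max H$ let $x<y$ be the solutions of $H=\lambda$. Put $u=-g(x)>0$, $v=g(y)>0$ and $s=y-x$. A change of variables on each side of the mode gives $\var g(Z)=\int(u+v)\,d\lambda$. Since $\Phi'(x)\Phi'(y)\le\Phi'(s/2)^2$,
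\[
-\frac{ds}{d\lambda}=\frac1{u\Phi'(x)}+\frac1{v\Phi'(y)}\ge\frac2{\sqrt{uv\,\Phi'(x)\Phi'(y)}}\ge\frac4{(u+v)\Phi'(s/2)}.
\]
As $u+v\le\omega(s)$, we get $\var g(Z)\le\frac14\int_0^\infty\omega(s)^2\Phi'(s/2)\,ds$. This is (\ref{eq:var}).

Now let $g=h'$, and for $0<\tau<1$ let $O_\tau g(x)=\E g(\tau x+\sqrt{1-\tau^2}Z)$. Fix $x<y$ and put $s=y-x$, $b=\tau(x+y)/2$. Let $k$ be the density of $N(\tau s/2,1-\tau^2)$ minus that of $N(-\tau s/2,1-\tau^2)$. It is odd and positive on $(0,\infty)$, so
\begin{align*}
|O_\tau g(y)-O_\tau g(x)|&=\Big|\int_0^\infty\big(g(b+v)-g(b-v)\big)k(v)\,dv\Big|\\
&\le\int_0^\infty(2v)^\beta k(v)\,dv=2\,O_\tau g_\beta(s/2).
\end{align*}
The function $O_\tau g_\beta$ is odd and increasing. Hence (\ref{eq:var}) gives $\var O_\tau g(Z)\le\var O_\tau g_\beta(Z)$.

Finally, let $\hat h_j$ be the coefficients of $h$ in the orthonormal Hermite basis. Then $\var O_\tau g(Z)=\sum_{j\ge2}j\tau^{2j-2}\hat h_j^2$, and so
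\[
N_2(h,Z)=\sum_{j\ge2}\hat h_j^2=\int_0^12\tau\var O_\tau g(Z)\,d\tau\le N_2(h_\beta,Z).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:L1}
If $h$ satisfies (\ref{eq:holder}) with $\beta=1$, then
\[
N_1(h,Z)\le N_1(h_1,Z)=\tfrac12\E|Z^2-1|=2/\sqrt{2\pi e}.
\]
\end{lem}

\begin{proof}
All covariances are taken under the law of $Z$. By $L^1$ duality, $N_1(h,Z)=2\cov(h,k)$ for some function $0\le k\le1$ with $\E[Zk(Z)]=0$. Let $p=\E k(Z)$. Replacing $(h,k)$ by $(-h,1-k)$ if needed, we assume $0<p\le\frac12$, the case $p=0$ being trivial. Let $k_p$ be the indicator of the set $\{|z|>z_p\}$ of probability $p$. We claim that
\begin{equation}\label{eq:cx}
|\cov(\chi,k)|\le\cov(\chi,k_p)\qquad\text{for all integrable convex }\chi.
\end{equation}

Let $l$ be the affine function that agrees with $\chi$ at $\pm z_p$. Then $(\chi-l)(k_p-k)\ge0$, and $k_p-k$ is orthogonal to affine functions. So $\cov(\chi,k)\le\cov(\chi,k_p)$. The same argument for $1-k$ gives $-\cov(\chi,k)\le\cov(\chi,k_{1-p})$.

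Now write $|Z|=\Phi^{-1}((1+W)/2)$ with $W$ uniform on $(0,1)$. The even part of $\chi$ is increasing and convex in $|Z|$, hence convex in $W$. Its average over $p<W<1-p$ is therefore at most its overall average. This says that $\cov(\chi,k_{1-p}-k_p)\le0$, and (\ref{eq:cx}) is proved.

The function $h$ is the difference of the convex functions $z^2/4\pm h/2$. So (\ref{eq:cx}) gives $\cov(h,k)\le\frac12\cov(z^2,k_p)\le\frac14\E|Z^2-1|$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\emph{Upper bounds.} If $\rho_*=0$ then (\ref{eq:local}) makes $\psi$ affine, so $X$ is Gaussian. If $\rho_*$ exceeds a small absolute constant, the upper bounds in (i) follow from $\Delta\le1$. Otherwise Lemma~\ref{lem:env} applies, and $\kappa\le\ell^{3/4}(n\ell)^{1/4}\le2\ell^{3/4}$ is small. Lemma~\ref{lem:exp} gives $\Delta(X)\le C\kappa\le C\rho_*d^{(1-\beta)/2}$.

Along any sequence with $d\to\infty$ we have $\kappa\to0$ and $\kappa\sim\rho_*(d/2)^{(1-\beta)/2}$. Pass to subsequences as in Lemma~\ref{lem:env}, and use (\ref{eq:Nconv}) with Lemmas~\ref{lem:exp}, \ref{lem:L2} and~\ref{lem:L1}. We obtain
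\begin{equation}\label{eq:limsup}
\limsup\frac{D(X)}{\kappa^2}\le\frac12\var h_\beta(Z),\qquad\text{and}\qquad\limsup\frac{\Delta(X)}\kappa\le\frac1{\sqrt{2\pi e}}\quad\text{if }\beta=1.
\end{equation}
These are the constants in (ii), because
\[
\var h_1(Z)=\frac12,\qquad\var h_{1/2}(Z)=\frac29\var|Z|^{3/2}=\frac{4\sqrt2}{9\pi}\big(\sqrt\pi-\Gamma(\tfrac54)^2\big).
\]

\emph{Lower bounds.} Let $\rho_*>0$ and $\delta=n^{-1/4}$. Define $\ell_*$ by
\[
\frac{(1+\delta)\ell_*}{1-\ell_*}=\frac{\rho_*}{1+\rho_*}.
\]
Then $\rho_*/5\le\ell_*\le\min(\rho_*,\frac13)$, and $\ell_*/\rho_*\to1$ as $d\to\infty$. Write $[v]_\delta$ for $v$ truncated to $[-\delta,\delta]$. From now on $\ell\in(0,\ell_*]$ is a free parameter, and we define the generator by
\[
-\psi'(t)=w(t)=1-\ell\,g_\beta\big([t/n-1]_\delta\big).
\]
Thus $w\ge1-\ell$, $|w(t)-w(t')|\le\ell\,(|t-t'|/n)^\beta$, and $w$ is constant for $t\ge n(1+\delta)$.

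If $\beta=1$, then $|tw'/w|\le\rho_*/(1+\rho_*)$ almost everywhere. This implies (\ref{eq:conv}), so $X$ is $\mtp$.

If $\beta=\frac12$, differentiation gives, for $y>0$,
\[
\partial_rF_r(y)=2r\int_y^\infty\!\int_{-y}^y\big(w(r^2+x^2)-w(r^2+v^2)\big)\,\nu_r(dv)\,\nu_r(dx),
\]
since the part with $|v|>y$ cancels by symmetry. This vanishes for $r^2\ge n(1+\delta)$. The integrand is at most $\ell x/\sqrt n$ in absolute value. Also $w\ge1-\ell$ gives $\int_y^\infty x\,\nu_r(dx)\le F_r'(y)/(2(1-\ell))$. Therefore
\[
|\partial_rF_r(y)|\le\frac{\ell\sqrt{1+\delta}}{1-\ell}\,F_r'(y)\le L\,F_r'(y),
\]
and by symmetry this holds for all $y$. So $\Lambda(\varphi)\le L$, and $X$ is CI by Theorem~\ref{th:CI}.

In both cases (\ref{eq:pert}) holds with $\kappa=\ell n^{(1-\beta)/2}$, $h(0)=0$ and $h'(z)=g_\beta([z]_{n^{1/4}})$. We have $0\le h\le h_\beta$ and $\kappa h\le\ell|t-n|$. Moreover $\E e^{2\ell|T-n|}\le C$, because $\ell\le\frac13$ and $n\ell\le1$. By the Cauchy--Schwarz inequality, (\ref{eq:mom}) holds with an absolute $M$. As $d\to\infty$ we have $h\to h_\beta$ locally uniformly. Taking $\ell=\ell_*$, Lemma~\ref{lem:exp} and (\ref{eq:Nconv}) show that both bounds in (\ref{eq:limsup}) are attained. This proves (ii).

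The function $h$ depends only on $d$ and $\beta$, and it is not affine. So $N_1(h,\zeta)$ is positive for each $d$. It has a positive limit, and hence $N_1(h,\zeta)\ge c$. Take $\ell=\theta\ell_*$ with $\theta$ a small absolute constant. Then $\kappa\le\theta$, and Lemma~\ref{lem:exp} gives $\Delta(X)\ge c\kappa-C\kappa^2\ge c\rho_*d^{(1-\beta)/2}$. This proves (i).\qed

\section{Examples}\label{sec:ex}

Rossell and Zwiernik (2021) showed that Laplace distributions are never $\mtp$. Theorem~\ref{th:CI} shows that they can be CI, and locates the threshold.

\begin{ex}
\emph{The bivariate Laplace distribution with correlation $\rho$ is CI if and only if $\rho\ge1/\sqrt2$.} Let $\mathcal K_0,\mathcal K_1$ be the modified Bessel functions of the second kind. Up to scale, $\varphi(t)\propto\mathcal K_0(\sqrt t)$ and $m(r)\propto e^{-r}$. At a quantile $y=Q_r(u)\ge0$, and with $s=\sqrt{r^2+x^2}$,
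\[
\partial_rQ_r(u)=\frac{\int_y^\infty\big(\mathcal K_0(s)-r\mathcal K_1(s)/s\big)\,dx}{\int_y^\infty x\,\mathcal K_1(s)/s\,dx}.
\]
The ratio is at most $1$, because $\mathcal K_0\le\mathcal K_1$ and $s\le r+x$. As a mixture of exponentials $\varphi$ is log-convex, so $\mathcal K_1(s)/(s\mathcal K_0(s))$ decreases. Hence the integrand in the numerator changes sign once, from negative to positive. Its integral over $(0,\infty)$ is zero since $Q_r(\frac12)=0$, so the ratio is nonnegative. It tends to $1$ when $r\to0$ and then $y\to\infty$. Thus $\Lambda(\varphi)=1$, and the claim follows.
\end{ex}

A vector is \emph{conditionally increasing in sequence} if each $X_k$ is stochastically increasing in $(X_1,\dots,X_{k-1})$. This property is implied by CI and implies association (M\"uller and Stoyan, 2002, Section~3.10). It does not force any closeness to the Gaussian.

\begin{prop}\label{prop:CIS}
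In every dimension $d\ge2$, the supremum of $\Delta(X)$ over elliptical vectors that are conditionally increasing in sequence is $1$.
\end{prop}

\begin{proof}
Let $S$ have the equally weighted mixture of the laws $N(0,\sigma_j^2I)$, where $\sigma_j=B^j$ for $1\le j\le N$ and $B>1$. Given $(S_1,\dots,S_{k-1})$ with norm $r$, the variable $S_k$ has distribution function
\[
F_r(y)=\sum_j\pi_j(r)\Phi(y/\sigma_j),\qquad\pi_j(r)\propto\sigma_j^{1-k}e^{-r^2/(2\sigma_j^2)}.
\]
The derivatives $\pi_j'$ are bounded and sum to zero, and $\pi_N$ is bounded away from zero. So $|\partial_rF_r(y)|$ is at most a constant times $\Phi(-|y|/\sigma_N)$, and hence a constant times $F_r'(y)$. The conditional quantiles are therefore Lipschitz in $r$.

Put $X_1=S_1$ and $X_k=S_k+b_k(X_1+\dots+X_{k-1})$. The norm $r$ is a Lipschitz function of $(X_1,\dots,X_{k-1})$ that does not involve $b_k$. Choosing $b_2,\dots,b_d$ successively large makes the elliptical vector $X$ conditionally increasing in sequence.

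Fix $\eta>0$. There is an $A$ such that, for every nondegenerate univariate Gaussian $G$, the variable $\log|G|$ lies within $A$ of $\frac12\log\E G^2$ with probability at least $1-\eta$. For large $B$, the variable $\log|X_1|$ falls in any interval of length $2A$ with probability at most $1/N+\eta$. So $\Delta(X)\ge1-1/N-2\eta$.
\end{proof}

\section{Discussion}

The two general impossibility results of Rossell and Zwiernik (2021), one for a missing edge and one for large dimension, are limiting cases of a single inequality: every CI elliptical vector satisfies $\Delta(X)\le C\rho_*d^{1/4}$. In particular, one sufficiently weak edge in the partial correlation graph makes the whole distribution nearly Gaussian. The CI property and total variation are both invariant under strictly increasing transformations of the coordinates. So the same bound holds for the distance from a CI transelliptical distribution to the Gaussian copula family.

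The entropy bounds have a direct statistical meaning. Relative entropy adds over independent observations. By Pinsker's inequality, no test can then tell a CI elliptical distribution from the Gaussian with the same mean and covariance using $o(d^{3/2})$ observations. Under $\mtp$, even $o(d^2)$ observations do not suffice.

One constant remains undetermined. For the CI class, our proofs place all limit points of $\sup\Delta(X)/(\rho_*d^{1/4})$ between
\[
2^{-5/4}\,\E\big|h_{1/2}(Z)-\E h_{1/2}(Z)\big|\qquad\text{and}\qquad2^{-5/4}\big(\var h_{1/2}(Z)\big)^{1/2}.
\]
We expect the lower value to be the limit. This would follow from the analogue of Lemma~\ref{lem:L1} for $\beta=\frac12$, which we have not proved.

\begin{thebibliography}{99}

\bibitem{AGR} Abdous, B., Genest, C. and R\'emillard, B. (2005). Dependence properties of meta-elliptical distributions. In \emph{Statistical Modeling and Analysis for Complex Data Problems}, 1--15. Springer.

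\bibitem{AR} Ansari, J. and Rockel, M. (2024). Dependence properties of bivariate copula families. \emph{Dependence Modeling} \textbf{12}. arXiv:2310.17307.

\bibitem{BU} Barsov, S. S. and Ul'yanov, V. V. (1987). Estimates of the proximity of Gaussian measures. \emph{Soviet Math. Dokl.} \textbf{34}, 462--466.

\bibitem{Bo} Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} \textbf{30}, 207--216.

\bibitem{DMR} Devroye, L., Mehrabian, A. and Reddad, T. (2018). The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.

\bibitem{Eh} Ehrhard, A. (1984). In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{17}, 317--332.

\bibitem{Ho} Holley, R. (1974). Remarks on the FKG inequalities. \emph{Comm. Math. Phys.} \textbf{36}, 227--231.

\bibitem{KR} Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. \emph{J. Multivariate Anal.} \textbf{10}, 467--498.

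\bibitem{Ko} Korneichuk, N. (1991). \emph{Exact Constants in Approximation Theory}. Cambridge University Press.

\bibitem{MSc} M\"uller, A. and Scarsini, M. (2001). Stochastic comparison of random vectors with a common copula. \emph{Math. Oper. Res.} \textbf{26}, 723--740.

\bibitem{MSt} M\"uller, A. and Stoyan, D. (2002). \emph{Comparison Methods for Stochastic Models and Risks}. Wiley.

\bibitem{RZ} Rossell, D. and Zwiernik, P. (2021). Dependence in elliptical partial correlation graphs. \emph{Electron. J. Stat.} \textbf{15}(2). arXiv:2004.13779.

\bibitem{RW} R\"uschendorf, L. and Witting, J. (2017). VaR bounds in models with partial dependence information on subgroups. \emph{Dependence Modeling} \textbf{5}, 59--74.

\bibitem{Sa} Sampson, A. R. (1983). Positive dependence properties of elliptically symmetric distributions. \emph{J. Multivariate Anal.} \textbf{13}, 375--381.

\end{thebibliography}

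\end{document}
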